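\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Oka realizations of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable CW complex of dimension $d\ge2$ is homotopy equivalent to an Oka open subset of $\C^d$ that is a union of Fatou--Bieberbach domains. The dimension cannot be lowered in general, even if arbitrary complex manifolds are allowed. For $d=1$ the optimal dimension is two. This solves a problem of Guo, Kusakabe and Wang, and it shows that every countable group is the fundamental group of an Oka domain in $\C^2$. We also give realizations in $\C^{4d+2}$ by unions of Fatou--Bieberbach domains whose nonempty finite intersections are Fatou--Bieberbach domains. The previous bound for such covers was exponential in $d$.
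\end{abstract}
\maketitle

\section{Introduction}

Guo, Kusakabe and Wang recently showed that every countable finite-dimensional CW complex has the homotopy type of an Oka manifold \cite[Thm.~1.1]{GKW26}, answering a question of Gromov \cite[0.7.B$''$]{Gro89}. They asked for the least $n$ such that all countable complexes of dimension at most $d$ are realized by Oka open subsets of $\C^n$ \cite[Problem~2.8]{GKW26}. We prove that this number is $\max\{d,2\}$.

All CW complexes to be realized are nonempty. Manifolds are second countable and of pure dimension, and a \emph{domain} is a connected open set. A complex manifold $Y$ is \emph{Oka} if holomorphic maps to $Y$ defined near a compact convex set $K\subset\C^m$ are uniform limits on $K$ of entire maps $\C^m\to Y$, for all $m$ and $K$. Following \cite{GKW26}, we call an Oka manifold homotopy equivalent to a space $T$ an \emph{Oka realization} of $T$. A \emph{Fatou--Bieberbach domain} is a domain $W\subsetneq\C^n$ that is biholomorphic to $\C^n$.

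\subsection*{The optimal dimension}

\begin{theorem}[optimal realizations]\label{intro:main}
Let $T$ be a countable CW complex of dimension at most $d$, and put $n=\max\{d,2\}$. Then $T$ is homotopy equivalent to an Oka open subset of $\C^n$ that is a union of countably many Fatou--Bieberbach domains. If $T$ is connected, these domains can be chosen to have a common point.
\end{theorem}

\begin{theorem}[sharpness]\label{intro:sharp}
For every $d\ge1$, the finite $d$-dimensional complex $(S^1\vee S^1)^d$ has no Oka realization of complex dimension less than $\max\{d,2\}$.
\end{theorem}

The best earlier bound was $2\lfloor d/2\rfloor+3$ \cite[Thm.~2.5]{GKW26}. It is obtained by embedding the complex in $\R^{2d+1}$, rounding the dimension up to a multiple of four, and adding a complex parameter. In dimension $d$ there is no room for such a parameter, and $T$ itself need not embed in $\R^{2d}$. That a finite $d$-dimensional complex embeds there up to homotopy type is a theorem of Stallings; see \cite{DR93}. Theorem~\ref{intro:main} shows that the Oka property costs no further dimension when $d\ge2$. For $d\ge2$, the obstruction in Theorem~\ref{intro:sharp} is purely topological and is due to Bestvina, Kapovich and Kleiner \cite{BKK02}.

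Our construction places the topology on real hypersurfaces $\Gamma\times\C^k$, where $\Gamma$ is a union of curves in the plane. A Fatou--Bieberbach domain can cross such a wall inside an arbitrarily thin neighbourhood of a prescribed continuous graph over $\Gamma$. Three walls meeting along a complex line realize the $2$-skeleton in $\C^2$. Each further skeleton is obtained by adding one complex coordinate and one wall for each new cell. The resulting open set is a union of Fatou--Bieberbach domains. As in \cite{GKW26}, its Oka property then follows from the theorem of An, Du, Guo, Wang and Xie \cite{ADGWX26}. The other ingredients of the construction are classical.

\subsection*{Covers with Fatou--Bieberbach intersections}

The realizations in \cite[Thm.~1.1]{GKW26} have covers whose intersections are again Fatou--Bieberbach domains, and their dimension grows exponentially with $d$. Theorem~\ref{intro:main} makes no assertion about intersections. The next theorem retains this property with a linear bound.

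\begin{theorem}[Fatou--Bieberbach intersections]\label{intro:good}
Every countable CW complex of dimension at most $d$ is homotopy equivalent to an Oka open subset of $\C^{4d+2}$ with a countable cover by Fatou--Bieberbach domains, all of whose nonempty finite intersections are Fatou--Bieberbach domains. For a finite complex the cover can be chosen finite.
\end{theorem}

The proof uses the products of disjoint Fatou--Bieberbach domains introduced for this purpose in \cite[\S2.1]{GKW26}, but arranges them one skeleton at a time. The following table lists the complex dimensions obtained for $d$-dimensional complexes.
\begin{center}
\begin{tabular}{@{}lll@{}}
Realization & In \cite{GKW26} & Here\\
\hline
Oka open subset of $\C^N$ & $2\lfloor d/2\rfloor+3$ & $\max\{d,2\}$\\
Union of Fatou--Bieberbach domains & $<4^{d+1}$ & $\max\{d,2\}$\\
Cover with Fatou--Bieberbach intersections & $<4^{d+1}$ & $4d+2$\\
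Good cover by copies of $\C^N$ & $5d+7$ & $4d+2$
\end{tabular}
\end{center}

\subsection*{Fundamental groups and Stein sources}

Write $\mathcal O(X,Y)$ for the space of holomorphic maps and $[X,T]$ for the set of homotopy classes of continuous maps.

\begin{corollary}\label{intro:cor}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every countable group is the fundamental group of an Oka domain in $\C^2$.
\item Every Stein manifold of dimension $n\ge2$ admits a holomorphic map to an Oka open subset of $\C^n$ that is a homotopy equivalence.
\item For every countable CW complex $T$ and every $m\ge1$, there are an Oka open set $Y\subset\C^{m+1}$ and a continuous map $Y\to T$ that induces a bijection $\pi_0\mathcal O(X,Y)\to[X,T]$ for every Stein manifold $X$ of dimension at most $m$.
\end{enumerate}
\end{corollary}

Part (i) was known with $\C^5$ in place of $\C^2$ \cite[Cor.~5.1]{GKW26}. Part (iii) gives a dimension bound for the holomorphic representatives of cohomology classes in \cite[Thm.~1.3]{GKW26}. We do not settle whether Oka realizations can always be chosen Stein \cite[Problem~6.10]{GKW26}.

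Section~\ref{sec:tubes} constructs Fatou--Bieberbach domains along graphs. Section~\ref{sec:two} treats dimension two, and Section~\ref{sec:cells} proves Theorems~\ref{intro:main} and~\ref{intro:sharp}. Theorem~\ref{intro:good} is proved in Section~\ref{sec:good}. Section~\ref{sec:cor} contains the proof of Corollary~\ref{intro:cor} and the remaining questions.

\section{Fatou--Bieberbach domains along graphs}\label{sec:tubes}

We begin with the Oka criterion and the approximation theorem used below.

\begin{theorem}[{\cite[Thm.~1.4]{ADGWX26}}]\label{thm:dom}
An $n$-dimensional complex manifold $Y$ is Oka if and only if, for each $y\in Y$, some holomorphic map $\C^n\to Y$ sends $0$ to $y$ and has invertible differential at $0$.
\end{theorem}

In particular, every union of Fatou--Bieberbach domains in $\C^n$ is Oka. We say that a set $Y\subset\C^n$ is \emph{centred at $b$} if it is a union of Fatou--Bieberbach domains that all contain $b$. Such a set is an Oka domain, and countably many of these Fatou--Bieberbach domains cover it.

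A closed set $A\subset\C$ is an \emph{Arakelian set} if $\C\setminus A$ has no bounded component and, for every $R>0$, the union of the bounded components of $\C\setminus(A\cup\{|\zeta|\le R\})$ is bounded.

\begin{theorem}[Arakelian; see \cite{RR89}]\label{thm:arak}
A function that is continuous on an Arakelian set $A$ and holomorphic in its interior is a uniform limit on $A$ of entire functions.
\end{theorem}

Adding finitely many points to an Arakelian set gives an Arakelian set. A closed set $A$ is Arakelian whenever the following condition holds:
\begin{equation}\label{eq:rays}
\text{each point of $\C\setminus A$ starts a ray in $\C\setminus A$ along which $|\zeta|$ increases.}
\end{equation}

We write points of $\C\times\C^k$ as $(\zeta,w)$, and $\|\cdot\|$ is the Euclidean norm. Fatou--Bieberbach domains confined near a line are well known; compare \cite[\S9]{RR88} and \cite{BH00}. We include the short proof of the version that we need.

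\begin{lemma}\label{lem:cone}
For every $k\ge1$, there is a Fatou--Bieberbach domain $\Omega\subset\C\times\C^k$ that contains $0$ and on which $\|w\|/(1+|\zeta|)$ is bounded.
\end{lemma}
\begin{proof}
Consider the polynomial map
\[
\alpha(\zeta,w)=\bigl(\tfrac12w_1,\ w_1^2+\tfrac12w_2,\ \dots,\ w_{k-1}^2+\tfrac12w_k,\ w_k^2+\tfrac12\zeta\bigr).
\]
It is an automorphism, since $w_1,\dots,w_k,\zeta$ can be recovered in this order from the image. Its differential at the fixed point $0$ is one half of a permutation matrix. The basin of attraction $\Omega$ of $0$ is therefore biholomorphic to $\C^{k+1}$ \cite[Appendix]{RR88}.

Put $\mu(w)=\max_i|w_i|$ and $V=\{\mu(w)\ge\max\{|\zeta|,3\}\}$. If $(\zeta,w)\in V$ and $(\zeta',w')=\alpha(\zeta,w)$, then
\[
\mu(w')\ge\mu(w)^2-\tfrac12\mu(w)\ge2\mu(w),\qquad |\zeta'|\le\tfrac12\mu(w).
\]
Thus $\alpha(V)\subset V$, and orbits in $V$ tend to infinity. Hence $\Omega\cap V=\varnothing$.
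\end{proof}

We now move $\Omega$ by an automorphism that is affine on each fibre. The two successive approximations in the proof are the usual way of passing from uniform approximation to Carleman approximation.

\begin{lemma}\label{lem:tube}
Let $A\subset\C$ be an Arakelian set. Let $\gamma:A\to\C^k$ and $\ell:A\to\C$ be continuous maps that are holomorphic in the interior of $A$. Let $P\subset\C\times\C^k$ be a finite set whose points over $A$ lie on the graph of $\gamma$. Then there is a Fatou--Bieberbach domain $W\supset P$ such that
\begin{equation}\label{eq:tube}
\|w-\gamma(\zeta)\|<(1+|\zeta|)\,|e^{\ell(\zeta)}|\qquad\text{for all }(\zeta,w)\in W\text{ with }\zeta\in A.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z\subset\C$ be the projection of $P$, put $Z'=Z\setminus A$, and choose $M\ge1$ with $\|w\|\le M$ on $P$. After a dilation, the domain $\Omega$ of Lemma~\ref{lem:cone} contains $Z\times\{\|w\|\le2\}$. Choose $C>0$ such that
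\[
1+\|w\|\le C(1+|\zeta|)\qquad\text{on }\Omega.
\]
Apply Theorem~\ref{thm:arak} on $A\cup Z'$, with error less than $1$, to the function equal to $\ell-\log C-1$ on $A$ and to $\log M+1$ on $Z'$. This gives an entire function $h$ with
\[
|e^h|<|e^\ell|/C\quad\text{on }A,\qquad |e^h|>M\quad\text{on }Z'.
\]
A second application gives an entire map $g:\C\to\C^k$ with
\[
\|g-e^{-h}\gamma\|<1\quad\text{on }A,\qquad \|g\|<1\quad\text{on }Z'.
\]
Let $W=\Theta(\Omega)$, where $\Theta$ is the automorphism
\[
\Theta(\zeta,w)=\bigl(\zeta,\ e^{h(\zeta)}(g(\zeta)+w)\bigr).
\]
For $(\zeta,w)\in\Omega$ with $\zeta\in A$, we have
\[
\|e^{h(\zeta)}(g(\zeta)+w)-\gamma(\zeta)\|\le|e^{h(\zeta)}|\,(1+\|w\|)<(1+|\zeta|)\,|e^{\ell(\zeta)}|,
\]
which proves \eqref{eq:tube}. If $(\zeta,w)\in P$, then $\|e^{-h(\zeta)}w-g(\zeta)\|<2$, both when $\zeta\in A$ and when $\zeta\in Z'$. Hence $\Theta^{-1}(P)\subset\Omega$.
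\end{proof}

\begin{corollary}\label{cor:wall}
Let $\Gamma\subset\C$ be an Arakelian set with empty interior. Let $O$ be a relatively open subset of $\Gamma\times\C^k$ containing the graph of a continuous map $\gamma:\Gamma\to\C^k$. Let $P\subset\C\times\C^k$ be a finite set whose points over $\Gamma$ lie on this graph. Then there is a Fatou--Bieberbach domain $W\supset P$ with $W\cap(\Gamma\times\C^k)\subset O$.
\end{corollary}
\begin{proof}
Let $\epsilon(\zeta)$ be the minimum of $1$ and the distance from $(\zeta,\gamma(\zeta))$ to the closed set $(\Gamma\times\C^k)\setminus O$. This is a positive continuous function on $\Gamma$. Apply Lemma~\ref{lem:tube} with $\ell(\zeta)=\log\bigl(\epsilon(\zeta)/(1+|\zeta|)\bigr)$.
\end{proof}

\section{Oka domains in dimension two}\label{sec:two}

We use two standard facts to compute homotopy types here and in the next section.
\begin{enumerate}[label=\textup{(H\arabic*)}]
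\item Let $D\subset\R^m$ be open, and let $(\Sigma_i)$ be a locally finite cover of $\R^m$ by closed polyhedra. Then $D$ has a triangulation in which the sets $D\cap\Sigma_i$ are subcomplexes. Hence $D$ is homotopy equivalent to the homotopy colimit of the diagram of their finite intersections. A termwise homotopy equivalence of diagrams induces a homotopy equivalence of homotopy colimits \cite[\S4.G]{Hat02}.
\item If $\Sigma$ is a closed convex set with nonempty interior and $D$ contains this interior, then $D\cap\Sigma$ is star-shaped about any interior point of $\Sigma$, and so it is contractible.
\end{enumerate}

\begin{lemma}\label{lem:three}
Every connected countable CW complex of dimension at most two is homotopy equivalent to a countable two-dimensional $\Delta$-complex $K$ with the following properties. It has exactly three vertices $v_0,v_1,v_2$, every triangle contains all three vertices, and every edge lies in a triangle.
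\end{lemma}
\begin{proof}
Start with a homotopy equivalent countable simplicial complex of dimension at most two \cite[Thm.~2C.5]{Hat02}. Attach to each edge a triangle with a new vertex, and let $L$ be the barycentric subdivision of the result. Every edge of $L$ lies in a triangle. Sending the barycentre of an $a$-simplex to $v_a$ defines a simplicial map $c:L\to\Delta^2=[v_0,v_1,v_2]$ that is injective on each simplex.

Choose a spanning tree $\mathcal T\subset L$, and let $K$ be the quotient of $L\sqcup\Delta^2$ that identifies $x$ with $c(x)$ for $x\in\mathcal T$. The pair $(L,\mathcal T)$ is a CW pair, and $c:\mathcal T\to\Delta^2$ is a map between contractible complexes. Therefore $L\to K$ is a homotopy equivalence. The triangles of $K$ are $\Delta^2$ and those of $L$. Its edges are those of $\Delta^2$ and those of $L$ outside $\mathcal T$. The stated properties follow.
\end{proof}

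\begin{proposition}\label{prop:two}
Every connected countable CW complex of dimension at most two is homotopy equivalent to a centred domain in $\C^2$.
\end{proposition}
\begin{proof}
Let $K$ be as in Lemma~\ref{lem:three}, with its triangles numbered by a set $J\subset\{1,2,\dots\}$. An edge has \emph{type $a$} if it does not contain $v_a$. For $a\in\{0,1,2\}$ and $j\in J$, let $r_a(j)$ be the least index of a triangle with the same edge of type $a$ as the triangle $j$.

\emph{The openings in the walls.} Put $B_j=\{w\in\C:|w-j|<1/3\}$ for $j\in J$. If $r_a(j)\ne j$, choose a simply connected domain $C_{a,j}\subset\C$ that contains $B_j$ and $B_{r_a(j)}$ and meets none of the other discs. Let $O_a\subset[0,\infty)\times\C$ be the union of the following relatively open sets:
\[
\begin{array}{ll}
[0,\infty)\times B_j&\text{if }r_a(j)=j,\\[2pt]
[0,j+1)\times B_j\ \text{ and }\ (j,j+1)\times C_{a,j}&\text{if }r_a(j)\ne j.
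\end{array}
\]
We call the sets with a factor $B_j$ \emph{tubes}, and those with a factor $C_{a,j}$ \emph{bridges}. The fibre of $O_a$ over $0$ is $\bigcup_jB_j$ for each $a$. Moreover:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The components of $O_a$ are contractible and correspond to the edges of type $a$. The disc $\{0\}\times B_j$ lies in the component corresponding to the edge of type $a$ of the triangle $j$.
\item Each point of $O_a$ lies on the graph of a continuous function $[0,\infty)\to\C$ whose graph is contained in $O_a$.
\end{enumerate}
For (A), note that distinct tubes are disjoint, and so are distinct bridges. The bridge with index $j$ meets only the tubes with indices $j$ and $r_a(j)$, and both intersections are convex. The nerve of this cover of $O_a$ is thus a forest, with one tree for each value of $r_a$. Apply the nerve lemma \cite[Cor.~4G.3]{Hat02}.

For (B), use a constant function on a tube with $r_a(j)=j$. If $r_a(j)\ne j$, use a function that stays in $B_j$ on $[0,j]$, moves within $C_{a,j}$ on $[j,j+1]$, and stays in $B_{r_a(j)}$ on $[j+1,\infty)$. Such a graph lies in $O_a$. It can be chosen through any given point of the tube or bridge with index $j$, because $C_{a,j}$ is connected.

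\emph{The domain.} Let $\omega=e^{2\pi i/3}$, $\Gamma_a=[0,\infty)\,\omega^a$ and $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$. Put
\[
O=\bigcup_{a=0}^2\{(t\omega^a,w):(t,w)\in O_a\},\qquad
D=\bigl((\C\setminus\Gamma)\times\C\bigr)\cup O.
\]
The three sets $O_a$ have the same fibre over $0$, so $O$ is relatively open in $\Gamma\times\C$ and $D$ is open in $\C^2$.

Each point of $O$ lies on a continuous graph over $\Gamma$ that is contained in $O$. Indeed, use (B) on a ray containing the point, and then use (B) on the other two rays with the same value at $0$. The set $\Gamma$ has empty interior and satisfies \eqref{eq:rays}. Fix $b\in(\C\setminus\Gamma)\times\C$, and let $p\in D$. Choose a graph as above, passing through $p$ if $p\in O$. Corollary~\ref{cor:wall} with $P=\{b,p\}$ gives a Fatou--Bieberbach domain in $D$ containing $b$ and $p$. Thus $D$ is centred at $b$.

\emph{The homotopy type.} Let $\Sigma_a\subset\C$ be the closed convex sector bounded by the two rays other than $\Gamma_a$, and put $D_a=D\cap(\Sigma_a\times\C)$. Each $D_a$ is contractible by (H2). If $\{a,a',a''\}=\{0,1,2\}$, then $D_{a'}\cap D_{a''}$ is a copy of $O_a$. Finally,
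\[
D_0\cap D_1\cap D_2=\{0\}\times\bigcup_jB_j.
\]
All components of these sets are contractible. By (H1), $D$ is homotopy equivalent to the homotopy colimit of the diagram of their sets of components. This is the $\Delta$-complex with a vertex for each $D_a$, an edge for each component of a double intersection, and a triangle for each $B_j$. By (A), it is $K$.
\end{proof}

\section{Attaching cells}\label{sec:cells}

\subsection{Spheres in a wall}

Let $k\ge2$, and let $Y\subset\C^k$ be centred at $b$. Write $B(\rho)$ for the open ball of radius $\rho$ about $b$, and fix $r>0$ with $\overline{B(2r)}\subset Y$. A $k$-sphere in $Y$ may have unavoidable double points. We separate the two sheets at each double point in $\R\times Y$, while keeping enough continuous graphs.

\begin{lemma}\label{lem:sphere}
For every continuous map $f:S^k\to Y$, there is an open set $O\subset\R\times Y$ with the following properties.
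\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a homotopy equivalence $S^k\to O$ whose composite with the projection to $Y$ is homotopic to $f$.
\item For each point of $O$, there are a Fatou--Bieberbach domain $U$ with $b\in U\subset Y$ and a continuous map $\gamma:\R\to U$ whose graph contains the point and is contained in $O$.
\item $\R\times B(r)\subset O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\dim_\R Y=2k$, Whitney's general position theorem lets us assume that $f$ is a smooth immersion whose only self-intersections are finitely many transverse double points. Let $\{x_i^+,x_i^-\}$ be the pairs with a common image $y_i$, and choose a point $x_*\in S^k$ in none of these pairs. Diffeomorphisms of the connected manifold $Y$ that are isotopic to the identity act transitively on tuples of distinct points. We may therefore assume that $f(x_*)=b$ and that all $y_i$ lie outside $\overline{B(2r)}$.

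Choose Fatou--Bieberbach domains $U_i\subset Y$ containing $b$ and $y_i$. Choose pairwise disjoint closed discs $Q_i^\pm\subset S^k\setminus\{x_*\}$ about $x_i^\pm$ with $f(Q_i^\pm)\subset U_i\setminus\overline{B(2r)}$. Choose smaller closed discs $P_i^\pm$ about $x_i^\pm$ in the interiors of the $Q_i^\pm$.

Let $\pi:N\to S^k$ be the bundle of open discs of radius $\delta$ in the normal bundle of $f$, and put $F(x,v)=f(x)+v$. For small $\delta$, the map $F:N\to Y$ is a local diffeomorphism such that
\begin{equation}\label{eq:small}
F\bigl(\pi^{-1}(Q_i^\pm)\bigr)\subset U_i\setminus\overline{B(2r)}.
\end{equation}
After decreasing $\delta$, we also have the following property:
\begin{equation}\label{eq:double}
\begin{gathered}
\text{if $u\ne u'$ and $F(u)=F(u')$, then, for some $i$,}\\
\text{one of $\pi(u),\pi(u')$ lies in $P_i^+$ and the other in $P_i^-$.}
\end{gathered}
\end{equation}
Otherwise, letting $\delta\to0$ and passing to a subsequence, we obtain violating pairs that converge to points $x,x'$ of the zero section with $f(x)=f(x')$. Since $F$ is injective near each point of the zero section, $x\ne x'$. Then $\{x,x'\}=\{x_i^+,x_i^-\}$ for some $i$, which is a contradiction.

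Consider the open set
\[
M=(\R\times N)\setminus\bigcup_i\Bigl(\bigl((-\infty,0]\times\pi^{-1}(P_i^+)\bigr)\cup\bigl([0,\infty)\times\pi^{-1}(P_i^-)\bigr)\Bigr).
\]
By \eqref{eq:double}, the local diffeomorphism $\id\times F$ is injective on $M$. It maps $M$ diffeomorphically onto an open set $O'\subset\R\times Y$.

The fibres of the projection $M\to S^k$ are convex. This projection has the section $x\mapsto(\tau(x),(x,0))$, where $\tau:S^k\to\R$ is any continuous function equal to $\pm1$ on the discs $P_i^\pm$. The fibrewise linear homotopy shows that the section is a homotopy equivalence. This proves (i) for $O'$.

Let $(t_0,u_0)\in M$. If $\pi(u_0)$ lies in none of the discs $P_i^\pm$, then $\R\times\{u_0\}\subset M$. In this case the constant map $\gamma=F(u_0)$ satisfies (ii), because $Y$ is centred at $b$. Suppose that $\pi(u_0)\in P_i^+$, so that $t_0>0$. Choose a continuous map $u:\R\to\pi^{-1}(Q_i^+)$ that equals $u_0$ on $[t_0,\infty)$ and equals a point of $\pi^{-1}(Q_i^+\setminus P_i^+)$ on $(-\infty,0]$. Its graph lies in $M$, and $\gamma=F\circ u$ takes values in $U_i$ by \eqref{eq:small}. The case $\pi(u_0)\in P_i^-$ is symmetric. This proves (ii) for $O'$.

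Finally, $F$ maps a small neighbourhood of $(x_*,0)$ onto a neighbourhood of $b$. Hence $\R\times B(\rho)\subset O'$ for some $0<\rho\le r$. Let $\theta$ be a radial diffeomorphism supported in $B(2r)$ that maps $B(\rho)$ onto $B(r)$, and put $O=(\id\times\theta)(O')$. Then (iii) holds, and (i) persists because $\theta$ is isotopic to the identity. The constant maps used for (ii) remain constant, and the others are unchanged by \eqref{eq:small}. Thus (ii) also persists.
\end{proof}

\subsection{Adding one complex dimension}

\begin{proposition}\label{prop:cells}
Let $k\ge2$, let $Y\subset\C^k$ be a centred domain, and let $(f_j)_{j\in J}$ be a finite or countable family of continuous maps $S^k\to Y$. The space obtained from $Y$ by attaching a $(k+1)$-cell along each $f_j$ is homotopy equivalent to a centred domain in $\C^{k+1}$.
\end{proposition}
\begin{proof}
Keep $b$ and $r$ as above, and assume that $J\subset\{1,2,\dots\}$. Put
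\begin{gather*}
H_j=\{\zeta\in\C:|\Re\zeta-3j|<1,\ \Im\zeta<0\},\qquad \Gamma_j=\partial H_j,\\
\Gamma=\bigcup_{j\in J}\Gamma_j,\qquad G=\C\setminus\bigcup_{j\in J}\overline{H_j}.
\end{gather*}
The set $\Gamma$ is closed and has empty interior. Both $\Gamma$ and $\C\setminus H_j$ satisfy \eqref{eq:rays}, as one sees using vertical rays. Identify each $\Gamma_j$ homeomorphically with $\R$, and let $O_j\subset\Gamma_j\times Y$ be the set that Lemma~\ref{lem:sphere} gives for $f_j$. Put $O=\bigcup_jO_j$ and
\[
D=(G\times Y)\cup O\cup\bigcup_{j\in J}(H_j\times\C^k).
\]
By construction and Lemma~\ref{lem:sphere}(iii),
\begin{equation}\label{eq:inside}
(\C\setminus\Gamma)\times Y\subset D,\qquad \C\times B(r)\subset D.
\end{equation}

\emph{The Fatou--Bieberbach cover.} Put $b'=(\sqrt{-1},b)\in G\times Y$, and let $p=(\zeta_0,w_0)\in D$. We find a Fatou--Bieberbach domain in $D$ that contains $b'$ and $p$. This shows that $D$ is open and centred at $b'$.

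Suppose first that $\zeta_0\in G\cup\Gamma$. There are a Fatou--Bieberbach domain $U\subset Y$ containing $b$ and $w_0$, and a continuous map $\gamma:\Gamma\to U$ whose graph lies in $O$ and contains $p$ if $\zeta_0\in\Gamma$. Indeed, if $\zeta_0\in G$, take any such $U$ and put $\gamma=b$. If $\zeta_0\in\Gamma_j$, take $U$ and $\gamma|_{\Gamma_j}$ from Lemma~\ref{lem:sphere}(ii), and put $\gamma=b$ on the other curves.

Let $\Phi:\C^k\to U$ be a biholomorphism, and put $\Psi=\id\times\Phi$. Apply Corollary~\ref{cor:wall} to the set $\Psi^{-1}(O)$, the map $\Phi^{-1}\circ\gamma$, and $P=\Psi^{-1}(\{b',p\})$. If $W$ is the resulting domain, then $\Psi(W)$ is a Fatou--Bieberbach domain containing $b'$ and $p$. It lies in $\C\times Y$, and its part over $\Gamma$ lies in $O$. Hence $\Psi(W)\subset D$ by \eqref{eq:inside}.

Suppose next that $\zeta_0\in H_j$, and put $A=\C\setminus H_j$. The downward vertical ray from $\zeta_0$ misses $A$, so $\log(\zeta-\zeta_0)$ has a holomorphic branch near $A$. The function $(1+|\zeta|)/|\zeta-\zeta_0|$ is bounded on $A$. For a sufficiently large real constant $c$, the function $\ell(\zeta)=-c-\log(\zeta-\zeta_0)$ therefore satisfies
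\[
(1+|\zeta|)\,|e^{\ell(\zeta)}|\le r\qquad\text{on }A.
\]
Lemma~\ref{lem:tube} with $\gamma=b$ and $P=\{b',p\}$ gives a Fatou--Bieberbach domain $W$ with
\[
\{b',p\}\subset W\subset(H_j\times\C^k)\cup(A\times B(r))\subset D.
\]

\emph{The homotopy type.} Put $D_0=D\cap(\overline G\times\C^k)$ and $D_j=D\cap(\overline{H_j}\times\C^k)$ for $j\in J$. The sets $D_j$, $j\in J$, are pairwise disjoint, and they are contractible by (H2). Moreover, $D_0=(G\times Y)\cup O$ and $D_0\cap D_j=O_j$.

The set $\overline G$ is a surface with boundary $\Gamma$ and interior $G$. A collar gives a homotopy $c_t:\overline G\to\overline G$ with $c_0=\id$ and $c_t(\overline G)\subset G$ for $t>0$. The maps $c_t\times\id$ preserve both $D_0$ and $G\times Y$, so $G\times Y\hookrightarrow D_0$ is a homotopy equivalence. The domain $G$ is contractible, since it can be pushed vertically into the upper half-plane. Thus the projection $D_0\to Y$ is a homotopy equivalence.

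By (H1), $D$ is homotopy equivalent to the space obtained from $Y$ by attaching, for each $j$, a cone on $O_j$ along the projection $O_j\to Y$. By Lemma~\ref{lem:sphere}(i), this amounts up to homotopy equivalence to attaching a $(k+1)$-cell along each $f_j$.
\end{proof}

\subsection{Proof of the dimension theorems}

There are infinitely many pairwise disjoint Fatou--Bieberbach domains in $\C^2$ \cite[Example~9.5]{RR88}. We use them below and in Section~\ref{sec:good}.

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Suppose that $T$ is connected. We show by induction on $k\ge2$ that its $k$-skeleton $T^{(k)}$ is homotopy equivalent to a centred domain $Y_k\subset\C^k$. The case $k=2$ is Proposition~\ref{prop:two}. Given a homotopy equivalence $h:T^{(k)}\to Y_k$, let $\varphi_j:S^k\to T^{(k)}$ be the attaching maps of the $(k+1)$-cells. Attaching cells to $Y_k$ along the maps $h\circ\varphi_j$ gives a space homotopy equivalent to $T^{(k+1)}$. Proposition~\ref{prop:cells} now provides $Y_{k+1}$. Since $T^{(n)}=T$, the domain $Y_n$ has the required homotopy type and cover.

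In general, $T$ has countably many components $T_i$. Choose pairwise disjoint Fatou--Bieberbach domains $E_i\subset\C^2$. Realize $T_i$ by a centred domain in $\C^n$, and transport it by a biholomorphism $\C^n\to E_i\times\C^{n-2}$. The union of the images is homotopy equivalent to $T$ and is a countable union of Fatou--Bieberbach domains. In both cases the Oka property follows from Theorem~\ref{thm:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:sharp}]
Let $F_2$ be the free group of rank two. By \cite[Thm.~1]{BKK02} and the computation of the obstructor dimension of $F_2^d$ given there, $F_2^d$ cannot act properly discontinuously on a contractible manifold of real dimension less than $2d$. If a complex manifold $M$ is homotopy equivalent to $(S^1\vee S^1)^d$, its universal cover is contractible and carries such an action by deck transformations. Hence $\dim_\C M\ge d$.

It remains to exclude $\dim_\C M=1$ when $d=1$. A Riemann surface with fundamental group $F_2$ is covered by the disc. It admits no nonconstant holomorphic map from $\C$, so it is not Oka.
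\end{proof}

\section{Covers with Fatou--Bieberbach intersections}\label{sec:good}

\begin{proof}[Proof of Theorem~\ref{intro:good}]
Replace the complex by a homotopy equivalent countable simplicial complex $K$ of dimension at most $d$, chosen finite if the given complex is finite \cite[Thm.~2C.5]{Hat02}. We identify a simplex with the subcomplex of its faces. Choose pairwise disjoint Fatou--Bieberbach domains $E_\sigma\subset\C^2$ indexed by the simplices of $K$, and two disjoint Fatou--Bieberbach domains $A,B\subset\C^2$.

For each subcomplex $L\subset K$, we define open sets $Y_k(L)\subset\C^{4k+2}$ recursively. Let $Y_0(L)$ be the union of the $E_v$ over the vertices $v$ of $L$. For $k\ge1$ and a $k$-simplex $\sigma$, put
\[
Z_\sigma=\bigl(Y_{k-1}(\sigma)\times E_\sigma\times\C^2\bigr)\cup\bigl(\C^{4k-2}\times E_\sigma\times B\bigr),
\]
and set
\[
Y_k(L)=\bigl(Y_{k-1}(L)\times\C^2\times A\bigr)\cup\bigcup_{\sigma\subset L,\ \dim\sigma=k}Z_\sigma.
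\]
We claim that these sets have the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y_k(L)$ is the union of the sets $Y_k(\sigma)$ over the simplices $\sigma$ of $L$;
\item $Y_k(L)\cap Y_k(L')=Y_k(L\cap L')$;
\item $Y_k(\sigma)$ is contractible if $\sigma$ is a simplex of dimension at most $k$.
\end{enumerate}
They are clear for $k=0$. Assume that they hold for $k-1$. Then (a) follows from the definition. For (b), the sets $Z_\sigma$ are pairwise disjoint, and for a $k$-simplex $\sigma\subset L$ we have
\[
Z_\sigma\cap\bigl(Y_{k-1}(L')\times\C^2\times A\bigr)
=Y_{k-1}(\sigma\cap L')\times E_\sigma\times A\subset Y_k(L\cap L').
\]
Together with the induction hypothesis and the same statement with $L$ and $L'$ interchanged, this gives (b).

If $\dim\sigma<k$, then $Y_k(\sigma)=Y_{k-1}(\sigma)\times\C^2\times A$ is contractible. If $\dim\sigma=k$, put $Q=Y_{k-1}(\sigma)$. Then $Y_k(\sigma)$ is the union of the open sets
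\[
V_1=Q\times\C^2\times A,\qquad V_2=Q\times E_\sigma\times\C^2,\qquad V_3=\C^{4k-2}\times E_\sigma\times B.
\]
Here $V_1\cap V_3=\varnothing$, and the inclusions $V_1\cap V_2\subset V_1$ and $V_2\cap V_3\subset V_2$ are homotopy equivalences. Hence $Y_k(\sigma)\simeq V_2\cup V_3\simeq V_3$, which is contractible. This proves (c).

Put $Y=Y_d(K)$. By (a)--(c), the sets $Y_d(\sigma)$ form an open cover of $Y$ whose nonempty finite intersections are contractible. Its nerve is that of the cover of $K$ by closed simplices. The nerve lemma, applied to both covers, gives $Y\simeq K$ \cite[Cor.~4G.3]{Hat02}, \cite[Thm.~10.6]{Bjo95}.

Expanding the recursion expresses $Y$ as a countable union of products of $2d+1$ domains in $\C^2$, and the union is finite if $K$ is finite. In each position, the factor is either $\C^2$ or a member of a fixed family of pairwise disjoint Fatou--Bieberbach domains, namely $(E_\sigma)$ or $\{A,B\}$. At least one factor of each product differs from $\C^2$. Every nonempty finite intersection of these products has the same form, so it is a Fatou--Bieberbach domain in $\C^{4d+2}$. Theorem~\ref{thm:dom} shows that $Y$ is Oka.
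\end{proof}

\section{Consequences and remaining questions}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
For (i), apply Theorem~\ref{intro:main} to a countable presentation complex of the group.

A Stein manifold $X$ of dimension $n$ has the homotopy type of a countable CW complex of dimension at most $n$ \cite[Cor.~3.12.2]{For17}. If $Y$ is Oka, the inclusion of $\mathcal O(X,Y)$ in the space of continuous maps is a weak homotopy equivalence \cite[Cor.~5.5.6]{For17}. Theorem~\ref{intro:main} gives a homotopy equivalence from $X$ to an Oka open subset of $\C^n$ when $n\ge2$, and this map is homotopic to a holomorphic one. This proves (ii).

For (iii), we follow \cite[Prop.~4.5]{GKW26}. Realize $T^{(m+1)}$ by an Oka open set $Y\subset\C^{m+1}$, and map $Y$ to $T$ through a homotopy equivalence $Y\to T^{(m+1)}$. If $X$ is Stein of dimension at most $m$, cellular approximation gives bijections
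\[
\pi_0\mathcal O(X,Y)\cong[X,Y]\cong[X,T^{(m+1)}]\cong[X,T].\qedhere
\]
\end{proof}

Theorems~\ref{intro:main} and~\ref{intro:sharp} give the best bound that depends only on $d$. An individual homotopy type may need fewer dimensions: for $n\ge2$, the Oka domain $\C^n\setminus\{0\}$ realizes $S^{2n-1}$. We do not know the answer to the corresponding question for all domains.

\begin{problem}
Is every domain in $\C^n$, $n\ge2$, homotopy equivalent to an Oka domain in the same $\C^n$?
\end{problem}

By Theorem~\ref{intro:main}, the answer is positive for domains with the homotopy type of a CW complex of dimension at most $n$, and in particular for all Stein domains.

\begin{problem}
For $d\ge1$, what is the least dimension that can replace $4d+2$ in Theorem~\ref{intro:good}?
\end{problem}

Theorem~\ref{intro:sharp} shows that this dimension is at least $\max\{d,2\}$, so the linear order of growth in Theorem~\ref{intro:good} is optimal.

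\begin{thebibliography}{99}

\bibitem{ADGWX26}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie,
\emph{A local approximation characterization of Oka manifolds},
arXiv:2610.10475, version dated October 14, 2026.

\bibitem{BKK02}
M.~Bestvina, M.~Kapovich and B.~Kleiner,
\emph{Van Kampen's embedding obstruction for discrete groups},
Invent. Math. \textbf{150} (2002), 219--235.

\bibitem{Bjo95}
A.~Bj\"orner,
\emph{Topological methods},
in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BH00}
G.~T.~Buzzard and J.~H.~Hubbard,
\emph{On a Fatou--Bieberbach problem},
Math. Ann. \textbf{316} (2000), 693--702.

\bibitem{DR93}
A.~N.~Dranishnikov and D.~Repov\v{s},
\emph{Embedding up to homotopy type in Euclidean space},
Bull. Austral. Math. Soc. \textbf{47} (1993), 145--148.

\bibitem{For17}
F.~Forstneri\v{c},
\emph{Stein Manifolds and Holomorphic Mappings},
second edition, Springer, 2017.

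\bibitem{Gro89}
M.~Gromov,
\emph{Oka's principle for holomorphic sections of elliptic bundles},
J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{GKW26}
B.~Guo, Y.~Kusakabe and P.-C.~Wang,
\emph{Oka realizations, fundamental groups, and holomorphic cofibrations},
arXiv:2610.17044 (2026).

\bibitem{Hat02}
A.~Hatcher,
\emph{Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{RR88}
J.-P.~Rosay and W.~Rudin,
\emph{Holomorphic maps from $\C^n$ to $\C^n$},
Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{RR89}
J.-P.~Rosay and W.~Rudin,
\emph{Arakelian's approximation theorem},
Amer. Math. Monthly \textbf{96} (1989), 432--434.

\end{thebibliography}
\end{document}
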